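\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathrm{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eh}{\mathrm{\acute{e}h}}
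\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Mixed motives in the cohomology of smooth proper rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the \'etale cohomology of any algebraic variety over a $p$-adic field, and more generally the realization of any mixed motive, is up to a Tate twist a direct summand of the cohomology of a smooth proper rigid space.
The same holds over a base, so the decomposition theorem fails for proper maps of rigid spaces in every way that algebraic geometry allows.
The spaces we use are bundles of Hopf surfaces.
\end{abstract}

\tableofcontents

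\section{Introduction}

\subsection{Goals and main results}
Consider a complex algebraic variety $X$.
If $X$ is smooth and proper, then $\cH^n(X,\Q)$ is pure of weight $n$.
If either assumption is dropped, the cohomology becomes mixed, and the extensions between its pure pieces record Abel--Jacobi invariants and regulators.
Over a base, purity takes the following form.

\begin{theorem}[Decomposition theorem, \cite{BBD}]\label{BBD}
Let $f:M\to P$ be a proper morphism of complex varieties, with $M$ smooth.
Then $Rf_*\Q$ is a direct sum of shifts of simple perverse sheaves.
\end{theorem}

Smooth varieties and proper maps therefore account for only a small part of the cohomology of varieties.
For instance, if $j:\A^1\to\PP^1$ is the inclusion, no shift of $j_!\Q$ is a summand of such a complex $Rf_*\Q$.

We now pass to rigid geometry.
Fix a complete non-archimedean field $K$ of characteristic $0$, with completed algebraic closure $C$ and absolute Galois group $G_K$.

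\begin{theorem}[Hodge--Tate decomposition, \cite{Sch13}, \cite{Guo}]\label{HT}
Assume $K$ is discretely valued, with perfect residue field of characteristic $p$.
For a proper rigid space $X$ over $K$, the representation $\cH^n(X_C,\Q_p)$ is de Rham, and
\[
\cH^n(X_C,\Q_p)\otimes_{\Q_p}C\cong\bigoplus_{i+j=n}\cH^i(X_\eh,\Omega^j_\eh)\otimes_KC(-j).
\]
\end{theorem}

Scholze proved this for smooth $X$, where the right side is ordinary Hodge cohomology.
Guo extended it to singular $X$ by means of smooth hypercoverings, in parallel with Deligne's passage from pure to mixed Hodge theory.
Unlike its complex counterpart, the smooth case needs no K\"ahler hypothesis.
It is natural to ask what then distinguishes smooth proper spaces from singular or open ones.

Individual K\"ahler properties are known to fail.
The Hopf surface \cite{Vos91} violates purity and Hodge symmetry, and the direct image along its fibration over $\PP^1$ does not split.
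Positive results have accordingly been sought under additional hypotheses: projective reduction \cite{HL20} (but see \cite{Pet21}), projectivity of the morphism \cite{BH22}, \cite{Yan26}, or the weight-monodromy property \cite{PZ26}.

Our main theorem says that, without such hypotheses, smooth proper rigid spaces realize everything that occurs in algebraic geometry.
Below, $\Lambda$ denotes $\Z/n$ or $\Z_\ell$, where $\ell$ is any prime, including the residue characteristic.

\begin{theorem}[Mixed motives as summands]\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item Let $X$ be a separated scheme of finite type over $K$, and let $Z\subset X$ be closed.
There exist a smooth proper rigid space $M$ over $K$ and integers $a,b$ such that, for every $i$ and every $\Lambda$,
\[
\cH^i(X_C,Z_C;\Lambda)(-a)\quad\text{is a $G_K$-equivariant direct summand of}\quad\cH^{i+b}(M_C,\Lambda).
\]
\item The same holds when $Z\subset X$ are Zariski closed subspaces of a smooth proper rigid space over $K$.
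\item Let $N$ be an object of Voevodsky's category $\DM_{\mathrm{gm}}(K,\Q)$, with $\ell$-adic realization $N_\ell$.
There exist a smooth proper rigid space $M$ over $K$ and integers $a,b$ such that $\cH^i(N_\ell)(-a)$ is a $G_K$-equivariant direct summand of $\cH^{i+b}(M_C,\Q_\ell)$, for every $i$ and $\ell$.
\end{enumerate}
\end{theorem}

Thus if a property of Galois representations is stable under summands and Tate twists, and holds for smooth proper rigid spaces, then it holds for all mixed motives.
In particular, for the spaces in (i) and (ii), the de Rham property is already contained in the smooth proper case of Theorem \ref{HT}.

Theorem \ref{main} is the case of a point in the following relative statement, which should be compared with Theorem \ref{BBD}.
We write
\[
\calF\prec\calG
\]
if $\calF(-a)[-b]$ is a direct summand of $\calG$ in the derived category, for some integers $a,b$.

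\begin{theorem}[Summands of proper direct images]\label{relative}
In each of the following cases, there exist a smooth rigid space $M$ and a proper morphism $f:M\to P^\an$ such that $\calF^\an\prec Rf_*\Lambda$.
\begin{enumerate}[(i)]
\item $P$ is a smooth quasi-projective variety over $K$, and $\calF$ is obtained from constant sheaves on quasi-projective varieties by the six operations.
\item $P=P^\an$ is a smooth quasi-compact rigid space, and $\calF=\calF^\an$ is the extension by zero of $\Lambda$ from a Zariski locally closed subset.
\item $P$ is a smooth quasi-projective variety over $K$, and $\calF$ is the $\ell$-adic realization of a constructible motive over $P$ with rational coefficients. Here $\Lambda$ is replaced by $\Q_\ell$.
\end{enumerate}
\end{theorem}

Conversely, for the spaces $M$ used in (iii), the complex $Rf_*\Q_\ell$ is itself the realization of a motive (Corollary \ref{exact}).
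The Tate twist in Theorem \ref{relative} cannot be removed, and the obstruction comes from the Hodge--Tate decomposition (Proposition \ref{twist}).
The construction also works over the complex numbers, where it produces compact complex manifolds (Remark \ref{complex}).

\begin{remark}
We do not know whether Theorem \ref{main} (ii) holds for a singular proper rigid space that admits no embedding into a smooth one.
So our results do not recover Theorem \ref{HT} in its full generality.
They also say nothing about the conjecture in \cite{Guo} on the local \'eh--pro-\'etale spectral sequence.
\end{remark}

\subsection{Ideas of proof}
Let $L$ be a line bundle on a smooth space $S$, and let $T$ be the complement of the zero section in $L\oplus L^{-1}$.
By the Gysin sequence, the cohomology of $T$ is the cone of $c_1(L)^2$ on the cohomology of $S$, and this cone is in general mixed.
In rigid geometry we may divide $T$ by a scalar $q$ with $|q|<1$.
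The quotient is a bundle of Hopf surfaces, so it is \emph{proper} over $S$.
As $L\oplus L^{-1}$ has trivial determinant, the cohomology of $T$ turns out to be a direct summand of that of the quotient.

The main point is that these very special cones generate all others.
Let $D$ be a smooth divisor in a smooth space $P$, and let $S$ be the blowup of $P\times\PP^2$ along $D\times\{o\}$, with exceptional divisor $E$.
We show that the restriction map $\Lambda_P\to\Lambda_D$ is a retract of the operator $c_1(\calO(E))^2$ on the direct image of $\Lambda_S$.
Passing to cones gives the extension by zero from $P\setminus D$.
Fiber products and resolution of singularities then give the extension by zero from any locally closed subset.
Verdier duality yields the six operations.
Finally, we reach all motives by replacing finite cell complexes with singular affine varieties.

Some ingredients have classical antecedents.
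Clemens \cite{Cle77} used Hopf surfaces to show that the local invariant cycle theorem fails for non-K\"ahler degenerations.
It is a familiar fact that the extension by zero from $\{u\neq0\}$ occurs in the direct image along the non-proper conic bundle $xy=u$.
The last step is a variant of Jouanolou's device \cite{Jou73}, and uses the singular functor of Morel--Voevodsky \cite{MV99}.

The plan is as follows.
Section \ref{sec2} computes the cohomology of Hopf bundles.
Section \ref{sec3} treats extensions by zero, and Section \ref{sec4} treats the six operations and motives.
In Section \ref{sec5} we show that a twist is necessary.
The main theorems and their consequences are proved in Section \ref{sec6}.

\section{Hopf bundles}\label{sec2}
This section fixes our conventions and contains the only step that has no algebraic analogue.

\subsection{\'Etale sheaves}\label{conv}
A \emph{variety} is a separated scheme of finite type over $K$.
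Rigid spaces are regarded as adic spaces, as in \cite{Hu96}.
A \emph{space} is either a variety or a rigid space.
A subset $W$ of a space is \emph{Zariski locally closed} if it is the difference of two Zariski closed subsets, and we then write $\Lambda_W$ for the constant sheaf on $W$ extended by zero.

For $\Lambda=\Z_\ell$ we work with $\ell$-complete objects in the derived category of \'etale sheaves.
A map between such objects is an isomorphism if it is so modulo $\ell$.
Coefficients in $\Q_\ell$ are obtained by inverting $\ell$ and splitting idempotents.

We use three standard results.

\begin{fact}[Comparison; {\cite[Theorem 3.8.1]{Hu96}, \cite{Ber95}}]\label{comp}
For a morphism $g$ of varieties and a constructible complex $\calF$, we have $(Rg_*\calF)^\an\cong Rg^\an_*\calF^\an$.
As $K$ has characteristic $0$, there is no restriction on the torsion.
\end{fact}

\begin{fact}\label{bc}
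Let $f:Y\to P$ be a proper morphism of spaces, let $W\subset P$ be Zariski locally closed, and let $\calG$ be a sheaf of $\Lambda$-modules on $Y$.
Then $\Lambda_W\otimes Rf_*\calG\cong Rf_*(\Lambda_{f^{-1}W}\otimes\calG)$.
For varieties this is proper base change.
For rigid spaces it follows from the description of stalks in \cite[Proposition 2.6.1]{Hu96}, because the image of a geometric point of $P$ lies entirely inside or entirely outside $W$.
\end{fact}

\begin{fact}[Embedded resolution; Hironaka, and {\cite[Section 1.1]{Tem18}} for rigid spaces]\label{resol}
Let $U$ be a dense Zariski open subset of a smooth quasi-compact space $P$.
There is a finite composition $P'\to P$ of blowups in smooth centers, which is an isomorphism over $U$, such that $P'\setminus U$ is a union of finitely many smooth divisors crossing normally.
\end{fact}

A smooth rigid space with a strict normal crossing divisor is locally \'etale over $\A^{n,\an}$, the components of the divisor being preimages of coordinate hyperplanes.
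Direct images commute with \'etale base change.
So the purity and K\"unneth isomorphisms used below follow, by Fact \ref{comp}, from the corresponding statements for varieties \cite{SGA}.
We refer to this argument as \emph{passing to coordinates}.

Finally, the Kummer sequence attaches to an effective Cartier divisor $E\subset S$ a class
\[
[E]\in\cH^2_E(S,\Lambda(1))=\Hom(\Lambda_E,\Lambda(1)[2]).
\]
Its composition with $\Lambda\to\Lambda_E$ is $c_1(\calO(E))$.

\subsection{Punctured bundles}
For a line bundle $L$ on a smooth space $S$, let $t:T(L)\to S$ be the complement of the zero section in the total space of $L\oplus L^{-1}$.

\begin{lemma}\label{gysin}
Put $e=c_1(L)$. There is a distinguished triangle
\[
\Lambda(-2)[-4]\xrightarrow{\ e^2\ }\Lambda\longrightarrow Rt_*\Lambda,
\]
whose formation commutes with pullback along morphisms of smooth spaces.
\end{lemma}
\begin{proof}
Let $v:V\to S$ be the total space of $L\oplus L^{-1}$.
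The two summands are divisors in $V$ which meet transversally along the zero section.
The product of their classes is a class in $\cH^4_S(V,\Lambda(2))$ lifting $-e^2$, and it is compatible with pullback.
It defines a map from $\Lambda(-2)[-4]$ to the fiber of $Rv_*\Lambda\to Rt_*\Lambda$.
This map and $\Lambda\to Rv_*\Lambda$ are isomorphisms.
Indeed, after trivializing $L$ and passing to coordinates, these assertions are purity and homotopy invariance for varieties.
\end{proof}

\subsection{The quotient by a scalar}
Fix $q\in K$ with $0<|q|<1$.
If $S$ is a rigid space, we set
\[
H(L)=T(L)/q^{\Z},
\]
where $q$ acts by scalar multiplication.
Locally on $S$, this is the product of $S$ with the Hopf surface $(\A^{2,\an}\setminus0)/q^\Z$, which is smooth and proper \cite{Vos91}.
Hence $h:H(L)\to S$ is smooth and proper.
Since $T(L)\to H(L)$ is a $\Z$-torsor, we have a distinguished triangle
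\[
Rh_*\Lambda\xrightarrow{\ r\ }Rt_*\Lambda\xrightarrow{\ q^*-1\ }Rt_*\Lambda.\tag{$\ast$}
\]

\begin{proposition}\label{split}
The map $r$ has a section. Consequently $Rh_*\Lambda\cong Rt_*\Lambda\oplus Rt_*\Lambda[-1]$.
\end{proposition}
\begin{proof}
\emph{Step 1: we have $h^*e^2=0$.}
The tautological section of $t^*(L\oplus L^{-1})$ spans a line subbundle, which descends to a subbundle $N\subset h^*(L\oplus L^{-1})$.
Put $\nu=c_1(N)$.
The bundle $h^*(L\oplus L^{-1})\otimes N^{-1}$ has a nowhere vanishing section.
So the Chern classes of its two summands lift to classes with disjoint supports, and
\[
0=(h^*e-\nu)(-h^*e-\nu)=\nu^2-h^*e^2.
\]
The pullback of $N$ to $T(L)$ is trivial.
Thus $\nu=\partial x$ for some $x\in\cH^1(T(L),\Lambda(1))$, where $\partial$ is the boundary map of $(\ast)$.
The map $\partial$ is linear over the cohomology of $H(L)$, so
\[
\nu^2=\nu\cup\partial x=\partial(\nu|_{T(L)}\cup x)=0.
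\]
Therefore $h^*e^2=0$.

\emph{Step 2: the case $S=S_0\times\PP^2$ and $L=L_0\boxtimes\calO(1)$.}
By Step 1 and Lemma \ref{gysin}, the unit $\Lambda\to Rh_*\Lambda$ extends to a map $s:Rt_*\Lambda\to Rh_*\Lambda$.
It suffices to show that $r\circ s$ is an automorphism, and for this we may assume $\Lambda$ is finite.

The only nonzero cohomology sheaves of $Rt_*\Lambda$ are $\Lambda$ in degree $0$ and $\Lambda(-2)$ in degree $3$.
The map $r\circ s$ is the identity on the first, and is multiplication by a locally constant function $\lambda:S\to\Lambda$ on the second.
The connecting map of the truncation triangle is $\pm e^2$, so functoriality of truncation gives $\lambda e^2=e^2$.
On each geometric fiber of $S\to S_0$, the class $e^2$ generates $\cH^4(\PP^2,\Lambda(2))\cong\Lambda$.
Hence $\lambda=1$.

\emph{Step 3: the general case.}
Apply Step 2 to $L\boxtimes\calO(1)$ on $S\times\PP^2$, and denote the resulting maps by $t'$ and $h'$.
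Let $x:S\to S\times\PP^2$ be a constant section.
By Lemma \ref{gysin}, the base change map $x^*Rt'_*\Lambda\to Rt_*\Lambda$ is an isomorphism.
The composition
\[
Rt_*\Lambda\cong x^*Rt'_*\Lambda\longrightarrow x^*Rh'_*\Lambda\longrightarrow Rh_*\Lambda
\]
is then a section of $r$.
The last assertion follows from $(\ast)$.
\end{proof}

\begin{definition}
A \emph{Hopf datum} over a smooth space $P$ consists of a smooth space $S$, a proper morphism $S\to P$, and line bundles $L_1,\ldots,L_c$ on $S$.
If $P$ is a variety, we require $S$ to be a variety that is projective over $P$.
To the datum we attach the morphisms
\begin{align*}
g&:T=T(L_1)\times_S\cdots\times_ST(L_c)\longrightarrow P,\\
f&:M=H(L_1^\an)\times_{S^\an}\cdots\times_{S^\an}H(L_c^\an)\longrightarrow P^\an.
\end{align*}
\end{definition}
The rigid space $M$ is smooth, and $f$ is proper.

\begin{corollary}\label{TM}
For every Hopf datum, we have
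\[
Rf_*\Lambda\cong\bigoplus_{k=0}^c(Rg_*\Lambda)^\an[-k]^{\oplus\binom ck}.
\]
\end{corollary}
\begin{proof}
By Fact \ref{comp} we may assume $P$ is a rigid space.
Let $t,t_k,h,h_k$ be the projections of $T$, $T(L_k)$, $M$, $H(L_k)$ to $S$.
Passing to coordinates shows that the K\"unneth map $\bigotimes_kRt_{k*}\Lambda\to Rt_*\Lambda$ is an isomorphism.
It is $\Z^c$-equivariant, and derived $\Z^c$-invariants are computed by a finite limit.
Hence $\bigotimes_kRh_{k*}\Lambda\cong Rh_*\Lambda$.
Now apply Proposition \ref{split} to each factor, and push forward to $P$.
\end{proof}

\section{Extension by zero}\label{sec3}
In this section, we realize extensions by zero as summands of the complexes $Rg_*\Lambda$.
The arguments apply to varieties and to rigid spaces alike.

\subsection{One smooth divisor}\label{one}
Let $D$ be a smooth divisor in a smooth space $P$.
Fix distinct rational points $o,\infty\in\PP^2$, and define
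\[
\pi:S=\mathrm{Bl}_{D\times\{o\}}(P\times\PP^2)\longrightarrow P.
\]
Let $E$ be the exceptional divisor, and put $L=\calO(E)$ and $e=c_1(L)$.
Then $(S,L)$ is a Hopf datum over $P$.

Let $\FF$ be the blowup of $\PP^2$ at $o$, with exceptional curve $\epsilon$.
The strict transform of $D\times\PP^2$ in $S$ is $F=D\times\FF$, and $L|_F$ is the pullback of $\calO_\FF(\epsilon)$.
The point $\infty$ gives a section $\sigma:P\to S$ of $\pi$, which maps $D$ into $F$.

\begin{proposition}\label{key}
For this datum, $\Lambda_{P\setminus D}(-2)[-3]$ is a direct summand of $Rg_*\Lambda$.
\end{proposition}
\begin{proof}
Put $\calA=R\pi_*\Lambda$.
We construct a commutative diagram whose two rows compose to the identity:
\[
\xymatrix{
\Lambda\ar[r]^-\alpha\ar[d]_\res&\calA\ar[r]^-{\alpha'}\ar[d]^{e^2}&\Lambda\ar[d]^\res\\
\Lambda_D\ar[r]^-\beta&\calA(2)[4]\ar[r]^-{\beta'}&\Lambda_D.}
\]
Let $\alpha=\pi^*$ and $\alpha'=\sigma^*$, so that $\alpha'\alpha=1$.

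As $\pi$ maps $E$ into $D$, we can define $\beta$ as the composition
\[
\Lambda_D\xrightarrow{\ \pi^*\ }R\pi_*\Lambda_E\xrightarrow{\ [E]\ }\calA(1)[2]\xrightarrow{\ e\ }\calA(2)[4].
\]
The left square commutes because $[E]$ lifts $e$.

Regard $R\Gamma(\FF)$ as a complex of sheaves on $\Spec K$, and let $\mathrm{tr}:R\Gamma(\FF)(2)[4]\to\Lambda$ be its trace map.
Passing to coordinates gives $R\pi_*\Lambda_F=\Lambda_D\otimes R\Gamma(\FF)$.
We define $\beta'$ as the composition
\[
\calA(2)[4]\longrightarrow R\pi_*\Lambda_F(2)[4]=\Lambda_D\otimes R\Gamma(\FF)(2)[4]\xrightarrow{\ -1\otimes\mathrm{tr}\ }\Lambda_D.
\]
In the Chow group of the $K$-surface $\FF$ we have $\epsilon^2=-[\infty]$.
By the projection formula, the map $-\mathrm{tr}\circ\epsilon^2:R\Gamma(\FF)\to\Lambda$ is therefore the restriction to $\infty$.
Hence $\beta'\circ e^2$ is the restriction to $D\times\{\infty\}=\sigma(D)$, and the right square commutes.

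It follows that $\beta'\beta\circ\res=\res\circ\alpha'\alpha=\res$.
Composition with $\res$ is a bijection $\Hom(\Lambda_D,\Lambda_D)\to\Hom(\Lambda,\Lambda_D)$, so $\beta'\beta=1$.

Now complete both squares to morphisms of distinguished triangles.
The cone of $\res$ is $\Lambda_{P\setminus D}[1]$, and by Lemma \ref{gysin} the cone of $e^2$ is $Rg_*\Lambda(2)[4]$.
We obtain maps
\[
\Lambda_{P\setminus D}[1]\longrightarrow Rg_*\Lambda(2)[4]\longrightarrow\Lambda_{P\setminus D}[1],
\]
whose composition is an automorphism by the five lemma.
\end{proof}

\begin{example}\label{P1}
Take $P=\PP^1$, and let $D$ be the point at infinity.
Then $M$ is a smooth proper rigid space of dimension $5$.
Over $\A^1$ it is the constant family whose fiber is the product of $\PP^2$ with a Hopf surface.
Nevertheless $R^3f_*\Lambda$ has $\Lambda_{\A^1}(-2)$ as a direct summand.
\end{example}

\subsection{Normal crossings}
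\begin{proposition}\label{snc}
Let $D_1,\ldots,D_c$ be smooth divisors crossing normally in a smooth space $P$, and let $U$ be the complement of their union.
There is a Hopf datum over $P$ such that $\Lambda_U(-2c)[-3c]$ is a direct summand of $Rg_*\Lambda$.
\end{proposition}
\begin{proof}
Let $(S_k,L_k)$ be the datum attached to $D_k$ in Subsection \ref{one}, with morphism $g_k:T_k\to P$.
Put $S=S_1\times_P\cdots\times_PS_c$, equipped with the pullbacks of the $L_k$.
Then $T=T_1\times_P\cdots\times_PT_c$.
We claim that $S$ is smooth, and that the K\"unneth map
\[
\bigotimes_{k=1}^cRg_{k*}\Lambda\longrightarrow Rg_*\Lambda
\]
is an isomorphism.

Both assertions are \'etale local on $P$.
Passing to coordinates, we may assume that $P$ is the variety $\A^n$ and that the nonempty $D_k$ are distinct coordinate hyperplanes.
Then each $S_k$ is pulled back from its own coordinate line, or from $\Spec K$ if $D_k$ is empty.
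So $S$ is a product over $K$ of smooth varieties, and $g$ is a product over $K$ of morphisms of varieties.
The claim follows from the K\"unneth formula over a field.

Since $\Lambda_U=\bigotimes_k\Lambda_{P\setminus D_k}$, we conclude by Proposition \ref{key}.
\end{proof}

\subsection{Locally closed subsets}
\begin{theorem}\label{lc}
Let $P$ be a smooth quasi-compact space, and let $W\subset P$ be Zariski locally closed.
There is a Hopf datum over $P$, independent of $\Lambda$, such that $\Lambda_W(-2c)[-3c-1]$ is a direct summand of $Rg_*\Lambda$.
\end{theorem}
\begin{proof}
Write $W=X\cap V$, with $X$ Zariski closed and $V$ Zariski open in $P$.
Consider the Zariski open subset
\[
U=(V\times\A^1)\setminus(W\times\{0\})\subset P\times\PP^1,
\]
and let $\pr:P\times\PP^1\to P$ be the projection.
By Fact \ref{bc} and passing to coordinates, we have $R\pr_*\Lambda_{V\times\A^1}=\Lambda_V\otimes R\Gamma_c(\A^1)$.
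This gives a distinguished triangle
\[
R\pr_*\Lambda_U\longrightarrow\Lambda_V\otimes R\Gamma_c(\A^1)\longrightarrow\Lambda_W.
\]
The second arrow is induced by the restriction $R\Gamma_c(\A^1)\to\Lambda$ to the origin.
This restriction is zero, because the class of the point $1$ gives an isomorphism $\Lambda(-1)[-2]\cong R\Gamma_c(\A^1)$ and is supported away from the origin.
Thus $\Lambda_W[-1]$ is a direct summand of $R\pr_*\Lambda_U$.

Discard the components of $P\times\PP^1$ that do not meet $U$, and apply Fact \ref{resol}.
We get a proper morphism $\rho:P'\to P\times\PP^1$ which is an isomorphism over $U$, with $P'$ smooth and $P'\setminus U$ a strict normal crossing divisor.
By Fact \ref{bc}, we have $R\rho_*\Lambda_U=\Lambda_U$.
So the datum given by Proposition \ref{snc} for $U\subset P'$, regarded as a datum over $P$, has the required property.
\end{proof}

\section{Complexes of geometric origin}\label{sec4}
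This section concerns varieties only.
We show that every complex of geometric origin is a summand of the direct image of an extension by zero.

\subsection{The six operations}
For a quasi-projective variety $Y$, let $\Geo(Y)$ be the class of constructible complexes $\calF$ such that $\calF\prec Ru_!\Lambda$ for some morphism $u:X\to Y$ of quasi-projective varieties.

\begin{lemma}\label{geoT}
Let $P$ be smooth and quasi-projective, and let $\calF\in\Geo(P)$.
Then $\calF\prec Rg_*\Lambda$ for some Hopf datum over $P$.
\end{lemma}
\begin{proof}
We may assume $\calF=Ru_!\Lambda$.
Choose an immersion $X\to\PP^m$, and identify $X$ with a locally closed subscheme of $P\times\PP^m$.
Then $\calF$ is the direct image of $\Lambda_X$ along the projection to $P$.
Now apply Theorem \ref{lc} to $X\subset P\times\PP^m$.
\end{proof}

\begin{proposition}\label{six}
The classes $\Geo(Y)$ contain $\Lambda$. They are stable under finite direct sums, Verdier duality and the six operations.
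\end{proposition}
\begin{proof}
Replacing $X$ by $X\times\A^1$ replaces $Ru_!\Lambda$ by $Ru_!\Lambda(-1)[-2]$.
Replacing $X$ by $X\times\mathbb{G}_m$ produces a complex that has $Ru_!\Lambda[-1]$ as a summand.
So for any two objects of $\Geo(Y)$ we may arrange that the twists and shifts agree.
Disjoint union then gives stability under sums.
Stability under pullback, direct image with compact support and tensor product follows from proper base change and the K\"unneth formula.

We next consider the duality functor $\mathbb{D}$.
Let $\calF\in\Geo(Y)$, and choose a closed immersion $i:Y\to P$ into a smooth quasi-projective variety.
By Lemma \ref{geoT}, we have $i_*\calF\prec Rg_*\Lambda$, where $g:T\to P$ has smooth quasi-projective source.
Hence
\[
i_*\mathbb{D}\calF\prec Rg_!\,\mathbb{D}\Lambda_T.
\]
On each component of $T$, the complex $\mathbb{D}\Lambda_T$ is a twist and shift of $\Lambda$.
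So $i_*\mathbb{D}\calF\in\Geo(P)$, and applying $i^*$ gives $\mathbb{D}\calF\in\Geo(Y)$.

The remaining operations are given by the formulas
\[
Ru_*=\mathbb{D}Ru_!\mathbb{D},\qquad Ru^!=\mathbb{D}u^*\mathbb{D},\qquad R\mathcal{H}om(\calF,\calG)=\mathbb{D}(\calF\otimes\mathbb{D}\calG).\qedhere
\]
\end{proof}

The varieties, twists and shifts produced in this proof do not depend on $\Lambda$.

\subsection{Cell complexes}
Fix a variety $P$, and let $\Aff_P$ be the category of affine varieties equipped with a morphism to $P$.
Let $\Phi$ be a contravariant functor from $\Aff_P$ to a stable $\infty$-category with limits.
We assume that $\Phi(\emptyset)=0$, that $\Phi$ is $\A^1$-invariant, and that $\Phi$ satisfies Mayer--Vietoris for coverings by two closed subschemes.
An example is
\[
\Phi(u:X\to P)=Ru_*\Lambda.
\]
We extend $\Phi$ to presheaves of spaces on $\Aff_P$ by sending colimits to limits.
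A map of presheaves is a \emph{$\Phi$-equivalence} if $\Phi$ sends it to an isomorphism.

A \emph{finite cell presheaf} is one built from the empty presheaf by finitely many homotopy pushouts along maps $U\times S^{n-1}\to U$, where $U\in\Aff_P$ and $n\geq0$.
Every presheaf is a filtered colimit of finite cell presheaves.
Hence every compact presheaf is a retract of one.

\begin{lemma}\label{cell}
For every compact presheaf $\calX$, there exists $X\in\Aff_P$, independent of $\Phi$, such that $\Phi(\calX)$ is a direct summand of $\Phi(X)$.
\end{lemma}
\begin{proof}
We may assume $\calX$ is a finite cell presheaf.
Let $\Delta^\bullet$ be the standard cosimplicial affine space.
For $X\in\Aff_P$, let $\Sing X$ be the presheaf $U\mapsto\Hom_P(U\times\Delta^\bullet,X)$.
The map $X\to\Sing X$ is an $\A^1$-equivalence, and $\Sing(X\times\A^m)\to\Sing X$ is an equivalence of presheaves \cite[Section 2.3]{MV99}.
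So it suffices to construct a $\Phi$-equivalence $\calX\to\Sing X$.

Let $\Sigma$ be a finite ordered simplicial complex with $m+1$ vertices, and let $|\Sigma|\subset\Delta^m$ be the reduced union of the corresponding faces.
The affine scheme $U\times|\Sigma|$ is the colimit of its faces.
Thus a $P$-morphism $U\times|\Sigma|\to X$ is the same as a simplicial map $\Sigma\to(\Sing X)(U)$.
In particular there is a tautological map
\[
U\times\Sigma\longrightarrow\Sing(U\times|\Sigma|).
\]
It is a $\Phi$-equivalence: for a simplex this is $\A^1$-invariance, and the general case follows by Mayer--Vietoris and induction on the number of simplices.

We now argue by induction on the number of cells, starting from $X=\emptyset$.
Assume $\calX\to\Sing X$ is a $\Phi$-equivalence, and let $\calX'$ be obtained by attaching a cell along $U\times S^{n-1}\to\calX$.
By simplicial approximation, the induced map $S^{n-1}\to(\Sing X)(U)$ is represented by a simplicial map from an iterated barycentric subdivision $\Sigma$ of the boundary of the $n$-simplex.
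This gives a morphism $\phi:U\times|\Sigma|\to X$.
After replacing $X$ by its product with an affine space, we may assume that $\phi$ is a closed immersion.

Let $C\Sigma$ be the cone on $\Sigma$, and form the pushout along closed immersions
\[
X'=X\sqcup_{U\times|\Sigma|}(U\times|C\Sigma|).
\]
This is again an object of $\Aff_P$.
The presheaf $\calX'$ is the homotopy pushout of $\calX\leftarrow U\times\Sigma\to U\times C\Sigma$.
These three terms map compatibly to $\Sing X$, $\Sing(U\times|\Sigma|)$ and $\Sing(U\times|C\Sigma|)$, and the three maps are $\Phi$-equivalences.
They induce a map $\calX'\to\Sing X'$, which is a $\Phi$-equivalence by Mayer--Vietoris for $X'$.
\end{proof}

\begin{corollary}\label{pairs}
Let $P$ be quasi-projective, let $u:X\to P$ be any morphism of varieties, and let $Z\subset X$ be closed.
Then $Ru_*\Lambda_{X\setminus Z}\in\Geo(P)$.
\end{corollary}
\begin{proof}
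The complex $Ru_*\Lambda_{X\setminus Z}$ is a direct summand of the direct image of $\Lambda$ from the double $X\sqcup_ZX$.
So we may assume $Z=\emptyset$.
Choose a finite affine open covering of $X$, and let $\calX$ be the homotopy colimit of the finite diagram of its intersections.
This is a compact presheaf on $\Aff_P$, and $\Phi(\calX)=Ru_*\Lambda$ by Zariski descent.
By Lemma \ref{cell} we may then assume $X$ is affine, in which case Proposition \ref{six} applies.
\end{proof}

\subsection{Motives}
Let $P$ be a smooth variety, and let $\DM(P)$ be the category of Beilinson motives over $P$, with unit $\mathbf{1}$.
A motive is \emph{constructible} if it is compact.
We need the following properties, established in \cite[Sections 15 and 16]{CD19} and \cite[Section 7.2]{CD16}.
\begin{itemize}
\item The categories $\DM$ admit the six operations, and the constructible motives over $K$ form $\DM_{\mathrm{gm}}(K,\Q)$.
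\item The category $\DM(P)$ is a direct factor of the rational stable motivic homotopy category. So it is a full subcategory of $\mathrm{SH}(P)$, and the inclusion has a left adjoint.
\item The functor $N\mapsto N^\vee=\underline{\Hom}(N,\mathbf{1})$ is an involution on constructible motives.
\item The $\ell$-adic realization $N\mapsto N_\ell$ of constructible motives commutes with the six operations.
\end{itemize}

\begin{proposition}\label{motives}
Every constructible motive $N$ over $P$ is a direct summand of $u_*\mathbf{1}(n)[2n]$, for some integer $n$ and some $u:X\to P$ with $X$ an affine variety.
\end{proposition}
\begin{proof}
Regard $N^\vee$ as a $\PP^1$-spectrum $(E_n)_{n\geq0}$.
Any such spectrum is the sequential homotopy colimit of the spectra $\Sigma_{\PP^1}^{-n}\Sigma^\infty E_n$.
Moreover, each $E_n$ is represented by a presheaf on the smooth affine schemes over $P$.
So it is a filtered colimit of pointed finite cell presheaves whose cells are smooth over $P$.

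Apply the left adjoint $\mathrm{SH}(P)\to\DM(P)$, and use the compactness of $N^\vee$.
We find such a finite cell presheaf $\calX$, with motive $\mathrm{M}(\calX)$, for which $N^\vee$ is a direct summand of $\mathrm{M}(\calX)(-n)[-2n]$.

The functor $\Phi(u:X\to P)=u_*\mathbf{1}$ on $\Aff_P$ satisfies the assumptions of the last subsection, by homotopy invariance and localization.
For smooth $X\to P$ we have $\mathrm{M}(X)^\vee=\Phi(X)$.
Hence $\mathrm{M}(\calX)^\vee=\Phi(\calX)$, and $N$ is a direct summand of $\Phi(\calX)(n)[2n]$.
We conclude by Lemma \ref{cell}.
\end{proof}

\section{Necessity of the twist}\label{sec5}
In Example \ref{P1}, the sheaf $\Lambda_{\A^1}$ occurs with a Tate twist.
We show here that no construction can avoid this.

\begin{proposition}\label{twist}
Assume $K$ is discretely valued, with perfect residue field of characteristic $p$, and let $\Lambda=\Z_p$.
Let $f:M\to\PP^{1,\an}$ be a proper morphism with $M$ smooth.
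Then no shift of $\Lambda_{\A^1}$ is a direct summand of $Rf_*\Lambda$.
\end{proposition}
\begin{proof}
Suppose that some shift is a summand.
There is no nonzero map from $\Lambda_{\A^1}$ to a complex supported at $\infty$.
So we may discard the components of $M$ lying over $\infty$, and assume $Z=f^{-1}(\infty)$ is nowhere dense.
By the blowup formula, blowing up $M$ in a smooth center only adds summands to $Rf_*\Lambda$.
Hence by Fact \ref{resol} we may assume $Z=\bigcup_kZ_k$ has strict normal crossings.

Let $i$ be the inclusion of $\infty$.
The triangle $Ri^!\Lambda_{\A^1}\to\Lambda(-1)[-2]\to\Lambda$ shows that $Ri^!\Lambda_{\A^1}$ has the trivial representation $\Lambda$ as its first cohomology.
On the other hand, $Ri^!Rf_*\Lambda$ is the cohomology of $M$ with supports in $Z$.
By purity, it is a finite successive extension of the complexes
\[
R\Gamma(Z_{I,C},\Lambda)(-|I|)[-|I|-1],\qquad Z_I=\bigcap_{k\in I}Z_k,\quad I\neq\emptyset.
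\]
So $\Q_p$ is a subquotient of some $\cH^n(Z_{I,C},\Q_p)(-|I|)$.
The space $Z_I$ is smooth and proper.
By Theorem \ref{HT}, this representation becomes a sum of copies of $C(-j)$ with $j\geq1$ after tensoring with $C$.
Hence it has no subquotient of Hodge--Tate weight $0$, a contradiction.
\end{proof}

\section{Non-smooth spaces as summands of smooth ones}\label{sec6}
We can now prove the theorems stated in the introduction.

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{relative}]
By Corollary \ref{TM}, it suffices in each case to find a Hopf datum over $P$ with $\calF\prec Rg_*\Lambda$.

In case (i), Proposition \ref{six} gives $\calF\in\Geo(P)$, and we apply Lemma \ref{geoT}.
Case (ii) is Theorem \ref{lc}.
In case (iii), Proposition \ref{motives} provides an affine variety $u:X\to P$, independent of $\ell$, such that $\calF\prec Ru_*\Q_\ell$.
We then apply case (i) to $Ru_*\Z_\ell$ and invert $\ell$.
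\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), let $u:X\to\Spec K$ be the structure morphism.
By Corollary \ref{pairs}, Lemma \ref{geoT} and Corollary \ref{TM}, there is a smooth proper $f:M\to\Spa K$ such that $Ru_*\Lambda_{X\setminus Z}(-a)[-b]$ is a direct summand of $Rf_*\Lambda$.
None of $M,a,b$ depends on $\Lambda$.
The assertion follows by taking the cohomology of the geometric stalk.

For (ii), let $P$ be the ambient smooth proper rigid space.
Apply Theorem \ref{relative} (ii) to $\Lambda_{X\setminus Z}$, and push forward to $\Spa K$.
The space $M$ is proper over $K$ because $P$ is.

Part (iii) is Theorem \ref{relative} (iii) for $P=\Spec K$.
\end{proof}

\begin{remark}
Let $X$ be any reduced proper rigid space.
Its smooth locus is Zariski open in a resolution of $X$.
So part (ii) applies to the compactly supported cohomology of the smooth locus, with no embedding hypothesis on $X$.
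\end{remark}

\subsection{Consequences}
We first describe exactly which summands occur for our spaces.

\begin{corollary}\label{exact}
Let $P$ be a smooth quasi-projective variety, and let $\calF$ be a complex of $\Q_\ell$-sheaves on $P^\an$.
The following are equivalent.
\begin{enumerate}[(i)]
\item $\calF\prec Rf_*\Q_\ell$ for some Hopf datum over $P$.
\item $\calF$ is a direct summand of $N_\ell^\an$ for some constructible motive $N$ over $P$.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication from (ii) to (i) was proved above.
Conversely, by Corollary \ref{TM}, the complex $Rf_*\Q_\ell$ is a sum of shifts of the analytified realization of $g_*\mathbf{1}$.
\end{proof}

Next, every regulator extension occurs as a summand.

\begin{corollary}
Let $Y$ be a smooth variety over $K$.
Let $\xi\in\cH^{i+1}_{\mathcal{M}}(Y,\Q(n))$ be a motivic cohomology class whose image in $\cH^{i+1}(Y_C,\Q_\ell(n))$ is zero, and let
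\[
0\longrightarrow\cH^i(Y_C,\Q_\ell(n))\longrightarrow V_\xi\longrightarrow\Q_\ell\longrightarrow0
\]
be its \'etale regulator.
Then a Tate twist of $V_\xi$ is a direct summand of a cohomology group of a smooth proper rigid space over $K$.
\end{corollary}
\begin{proof}
Let $u:Y\to\Spec K$ be the structure morphism, and let $N$ be the cone of $\xi:\mathbf{1}[-i-1]\to u_*\mathbf{1}(n)$.
Then $V_\xi=\cH^i(N_\ell)$, and Theorem \ref{main} (iii) applies.
\end{proof}

Smooth proper families of varieties have semisimple geometric monodromy.
Smooth proper families of rigid spaces instead realize all mixed local systems coming from motives.

\begin{corollary}
Let $N$ be a constructible motive over a smooth quasi-projective variety $P$.
There exist a dense open subset $P^\circ\subset P$, a smooth proper morphism of rigid spaces $f:M^\circ\to P^{\circ,\an}$, and integers $a,b$ with the following property.
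For all $i$ and $\ell$, the restriction of $\mathcal{H}^i(N_\ell)(-a)$ to $P^{\circ,\an}$ is a direct summand of $R^{i+b}f_*\Q_\ell$.
\end{corollary}
\begin{proof}
Take the Hopf datum used for Theorem \ref{relative} (iii).
By generic smoothness, $S\to P$ is smooth over a dense open subset $P^\circ$.
Since $M\to S^\an$ is smooth, $f$ is smooth over $P^{\circ,\an}$.
\end{proof}

\begin{remark}\label{complex}
Section \ref{sec2} applies verbatim to complex manifolds and singular cohomology, with $q$ a complex number satisfying $0<|q|<1$.
Section \ref{sec3}, Proposition \ref{six} and Corollary \ref{pairs} likewise hold for constructible sheaves in the classical topology, with $\Lambda=\Z$.
So for every complex variety $X$ there exist a compact complex manifold $M$ and an integer $b$ such that $R\Gamma(X,\Z)[-b]$ is a direct summand of $R\Gamma(M,\Z)$.
Moreover, on a smooth projective complex variety $P$, every complex obtained from constant sheaves by the six operations is, up to a shift, a direct summand of $Rf_*\Z$ for a holomorphic map $f$ from a compact complex manifold to $P$.
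\end{remark}

\end{document}
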